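\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hb}{\mathcal H_b}
\newcommand{\bX}{\partial X}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\,{\rm d}}

\begin{document}
\title{A Poisson inequality for bounded harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benoist and Hulin have extended the Fatou theorem to bounded harmonic
maps with values in a proper CAT(0) space. We give a short proof of
their theorem, which reduces it to the case of harmonic functions by
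means of the maximum principle.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

\begin{quotation}
The Poisson formula has no meaning for maps with values in a metric
space. We show that it survives as an inequality, and that this
inequality is enough to classify bounded harmonic maps.
\end{quotation}

\subsection{The Fatou theorem for functions}

\begin{quotation}
We start with the linear theory. The terminology is explained in
Section~\ref{secdef}.
\end{quotation}

Following \cite{BH}, we call a Riemannian manifold $X$ {\bf GGG} when it
is Gromov hyperbolic, has bounded geometry, and has a spectral gap. The
model is the hyperbolic plane, whose harmonic functions are those of the
unit disk. The boundary $\bX$ carries the harmonic measures $\si_x$,
$x\in X$, which are all equivalent to a single measure $\si$. The Poisson
integral of a function $f\in L^\infty(\bX,\R)$ is
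$$
Pf(x):=\int_{\bX}f(\xi)\dd\si_x(\xi).
$$

\begin{Fact}\label{facfatou}
{\bf (Fatou, Anderson--Schoen, Ancona)}
Let $X$ be a {\bf GGG} Riemannian manifold.\\
$a)$ For $f\in L^\infty(\bX,\R)$, the function $Pf$ is harmonic and has
non-tangential limit $f(\xi)$ at $\si$-almost every point $\xi$.\\
$b)$ Every bounded harmonic function on $X$ is of this form.
\end{Fact}

See \cite{AS} for pinched Hadamard manifolds. The general case is in
\cite{An90}: Theorem 6.2 of Chapter V identifies $\bX$ with the Martin
boundary, and the limits are given by Theorem 1.8 and pp.~99--100.

\subsection{Main result}

\begin{quotation}
The theorem for which we give a new proof is \cite[Theorem 1.3]{BH}.
\end{quotation}

\begin{Thm}\label{thmmain}
{\bf (Benoist--Hulin)}
Suppose that the Riemannian manifold $X$ is {\bf GGG} and that the
{\rm CAT(0)} space $Y$ is proper.\\
$a)$ Every bounded harmonic map $h:X\to Y$ has a non-tangential limit
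$\beta h(\xi)$ at $\si$-almost every point $\xi\in\bX$.\\
$b)$ The boundary transform $\beta:\Hb(X,Y)\to L^\infty(\bX,Y)$ is
bijective.
\end{Thm}

The proof also describes the inverse of $\beta$. The map
$h=\beta^{-1}\ph$ is the only harmonic map that satisfies the
{\it Poisson inequality}
\begin{equation}\label{eqnpoisson}
d(h(x),y)\;\leq\;\int_{\bX}d(\ph(\xi),y)\dd\si_x(\xi)
\quad\mbox{for all $x\in X$, $y\in Y$.}
\end{equation}
When $Y=\R$, letting $y$ go to $+\infty$ and to $-\infty$ turns
\eqref{eqnpoisson} into the formula $h=P\ph$.

\subsection{Main definitions}\label{secdef}

Our conventions are those of \cite{BH}. In particular, manifolds are
connected and of dimension at least $2$.

\begin{Def}
The manifold $X$ has {\it bounded geometry} when it is complete, its
sectional curvature is bounded, and its injectivity radius is bounded
away from $0$. It has a {\it spectral gap} when, for some $\lambda>0$,
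one has $\int\|\nabla f\|^2\geq\lambda\int f^2$ for all
$f\in C_c^\infty(X)$. It is {\it Gromov hyperbolic} when its geodesic
triangles are uniformly thin. Its boundary $\bX$ then consists of the
geodesic rays, taken up to bounded distance.
\end{Def}

A {\bf GGG} manifold is not compact. The {\it harmonic measure} $\si_x$ is
the law of the limit in $\bX$ of the Brownian motion issued from $x$. We
fix a finite measure $\si$ in the common class of these probability
measures.

\begin{Def}
A map $h:X\to Y$ has {\it non-tangential limit} $y$ at $\xi\in\bX$ when
$h(x_n)\to y$ for every sequence $x_n\to\xi$ that stays at bounded
distance from a geodesic ray ending at $\xi$.
\end{Def}

\begin{Def}
A geodesic metric space $Y$ is CAT(0) when, for every constant speed
geodesic $(c_t)_{0\leq t\leq 1}$ and every $z\in Y$,
\begin{equation}\label{eqncat}
d(z,c_t)^2\leq(1-t)\,d(z,c_0)^2+t\,d(z,c_1)^2-t(1-t)\,d(c_0,c_1)^2 .
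\end{equation}
It is {\it proper} when its closed balls are compact. It is then complete
and separable.
\end{Def}

\begin{Def}
A map from an open subset of $X$ to $Y$ is {\it harmonic} when it is
locally Lipschitz and no compactly supported variation lowers its
Korevaar--Schoen energy \cite{KS}.
\end{Def}

We write $\Hb(X,Y)$ for the set of harmonic maps $X\to Y$ with bounded
image, and $L^\infty(\bX,Y)$ for the set of bounded measurable maps
$\bX\to Y$ modulo equality $\si$-almost everywhere.

\subsection{Previous results}

When $X$ is a pinched Hadamard manifold and $Y$ is a Hadamard manifold,
Aviles, Choi and Micallef \cite{ACM} proved Theorem \ref{thmmain}.$a$,
solved the Dirichlet problem for continuous data, and raised the question
of measurable data.

The only earlier proof of the whole theorem that we know is the one in
\cite{BH}. It obtains the boundary map from the minimal fine limits of
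Lipschitz superharmonic functions. To invert $\beta$, it first solves the
Dirichlet problem at infinity for continuous data, using uniform bounds on
harmonic measures. It then approximates measurable data by continuous
data. Finally it identifies the boundary values of the limit, using
estimates on the Poisson kernel, the doubling property of $\si$, and the
theorems of Lebesgue and Egorov.

None of these steps is needed here. Besides Fact \ref{facfatou}, we quote
three local properties of harmonic maps, recalled in
Section~\ref{seclocal}. These four facts predate \cite{BH} and are taken
as known there too, Fact \ref{facfatou} in its stronger version for
superharmonic functions (see \cite[Section 2.5]{BH}).

Several of our tools are borrowed. Studying $h$ through the subharmonic
functions $d(h,y)$, with $y$ in a countable dense set, and proving
uniqueness through $d(h,h')$, is as in \cite[Chapter 3]{BH}. Inequality
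\eqref{eqnpoisson} says that $h(x)$ is a mean of the measure
$\ph_*\si_x$ in the sense of Doss \cite{Doss}, and Proposition
\ref{proboundary} below is an analytic counterpart of the convergence
theorems for martingales in metric spaces, see \cite{Benes} and
\cite{St02}. Extending a boundary map by barycenters of harmonic measures
is in the spirit of Douady and Earle \cite{DE}. This extension plays here
the part that the linear harmonic extension in normal coordinates plays in
\cite{ACM}.

\subsection{Strategy of proof}

From now on, $X$ and $Y$ are as in Theorem \ref{thmmain}, and $D$ is a
countable dense subset of $Y$. For $\ph\in L^\infty(\bX,Y)$ and $y\in Y$,
we set
$$
\ph_y:=d(\ph(\cdot),y)\in L^\infty(\bX,\R).
$$

\begin{Def}
A map $h:X\to Y$, harmonic or not, is {\it dominated} by $\ph$ when it
satisfies \eqref{eqnpoisson}, that is, when $d(h,y)\leq P\ph_y$ on $X$ for
all $y\in Y$.
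\end{Def}

Both sides are $1$-Lipschitz in $y$, so it suffices to check this for
$y\in D$. If $\ph$ takes its values in a closed ball, so does every map
that it dominates, as one sees by taking for $y$ the center of the ball.
In particular, dominated maps are bounded.

The theorem is a consequence of the next four propositions.

\begin{Prop}\label{prolimit}
{\bf (Limits of dominated maps)}
A map dominated by $\ph$ has non-tangential limit $\ph(\xi)$ at
$\si$-almost every $\xi$. In particular, a map is dominated by at most one
element of $L^\infty(\bX,Y)$.
\end{Prop}

\begin{Prop}\label{proboundary}
{\bf (Existence of the boundary map)}
Every map $h\in\Hb(X,Y)$ is dominated by some $\ph\in L^\infty(\bX,Y)$.
\end{Prop}

\begin{Prop}\label{proinjective}
{\bf (Injectivity)}
Every $\ph\in L^\infty(\bX,Y)$ dominates at most one harmonic map.
\end{Prop}

\begin{Prop}\label{prosurjective}
{\bf (Surjectivity)}
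Every $\ph\in L^\infty(\bX,Y)$ dominates at least one harmonic map.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Propositions \ref{prolimit} and \ref{proboundary} give $a)$. They also show
that $\beta h$ belongs to $L^\infty(\bX,Y)$, and that $\beta h=\ph$ if and
only if $\ph$ dominates $h$. Propositions \ref{proinjective} and
\ref{prosurjective} then give $b)$.
\end{proof}

\subsection{Overview}

Chapter \ref{secprelim} contains the background on harmonic maps and
harmonic majorants.

Chapter \ref{secboundary} proves the first three propositions. Its main
tool is a maximum principle, Lemma \ref{lemmax}, which comes from covering
the image of $h$ by finitely many small balls.

Chapter \ref{secpoisson} proves the fourth. The barycenters of the
measures $\ph_*\si_x$ provide a first map dominated by $\ph$, and
domination is preserved when this map is replaced, on a bounded domain, by
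the harmonic map with the same boundary values.

\section{Harmonic maps and subharmonic functions}\label{secprelim}

\begin{quotation}
The material of this chapter is standard, and does not involve the
boundary of $X$.
\end{quotation}

All our subharmonic functions are continuous, and satisfy $\Delta u\geq 0$
in the weak sense. We fix relatively compact connected open sets
$\Om_n\subset X$ with smooth boundary, such that
$\ol\Om_n\subset\Om_{n+1}$ and $\bigcup_n\Om_n=X$.

\subsection{Local properties of harmonic maps}\label{seclocal}

\begin{Fact}\label{facdirichlet}
{\bf (Dirichlet problem on a bounded domain)}
For every Lipschitz map $f:\ol\Om_n\to Y$, there is a continuous map
$\ol\Om_n\to Y$ which is harmonic on $\Om_n$ and equal to $f$ on
$\partial\Om_n$.
\end{Fact}

See \cite[Theorems 2.2 and 2.4.6]{KS} for existence and interior
regularity, and \cite{Ser} for continuity up to the boundary.

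\begin{Fact}\label{facsub}
{\bf (Subharmonicity of the distance)}
If $h,h':U\to Y$ are harmonic on an open set $U\subset X$, then $d(h,h')$
is subharmonic on $U$. In particular, so is $d(h,y)$ for every $y\in Y$.
\end{Fact}

Indeed, harmonic maps into complete CAT(0) spaces pull back continuous
convex functions to subharmonic functions \cite{Fug}. One applies this to
the harmonic map $(h,h')$ and to the convex function $d$ on $Y\times Y$.
See also \cite[Lemma 10.2]{EF}.

\begin{Fact}\label{faclip}
{\bf (Interior Lipschitz bound)}
Let $K$ be a compact subset of an open set $U\subset X$. There is a
constant $C=C(K,U)$ such that every harmonic map from $U$ to a complete
{\rm CAT(0)} space, with values in a ball of radius $R$, is
$CR$-Lipschitz on $K$.
\end{Fact}

For real functions, this is the usual gradient estimate. In general, it is
\cite[Theorem 1.4]{ZZZ} applied on finitely many small balls covering $K$.
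For smooth targets it goes back to Cheng \cite{Cheng}.

\subsection{Least harmonic majorants}

For a continuous function $u$ on $X$, let $P_nu$ be the continuous function
on $\ol\Om_n$ which is harmonic on $\Om_n$ and equal to $u$ on
$\partial\Om_n$. The operator $P_n$ is linear, preserves inequalities, and
fixes harmonic functions.

When $u$ is bounded and subharmonic, the maximum principle gives
$$
u\leq P_nu\leq P_{n+1}u\leq\sup u\quad\mbox{on $\Om_n$.}
$$
By Harnack's theorem, the limit
$$
\wh u:=\lim_{n\to\infty}P_nu
$$
is a bounded harmonic function on $X$, and $u\leq\wh u$. It is the
{\it least harmonic majorant} of $u$: if $H$ is harmonic on $X$ and
$u\leq H$, then $P_nu\leq H$ for all $n$, so that $\wh u\leq H$.

\section{The boundary transform}\label{secboundary}

\begin{quotation}
We show here that $\beta$ is well defined and injective.
\end{quotation}

\subsection{Limits of dominated maps}

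\begin{proof}[Proof of Proposition \ref{prolimit}]
Let $h$ be dominated by $\ph$. By Fact \ref{facfatou}.$a$ and since $D$ is
countable, for almost every $\xi$, all the functions $P\ph_y$ with $y\in D$
have non-tangential limit $d(\ph(\xi),y)$ at $\xi$. Fix such a point $\xi$,
and let $x_n\to\xi$ non-tangentially. For $y\in D$, one has
$$
d(h(x_n),\ph(\xi))\;\leq\;P\ph_y(x_n)+d(y,\ph(\xi))
\;\xrightarrow[n\to\infty]{}\;2\,d(y,\ph(\xi)).
$$
As $y$ may be chosen arbitrarily close to $\ph(\xi)$, we get
$h(x_n)\to\ph(\xi)$.
\end{proof}

\subsection{A maximum principle}

Let $h\in\Hb(X,Y)$. By Fact \ref{facsub}, the functions
$$
u_y:=d(h,y),\qquad y\in Y,
$$
are bounded and subharmonic. They therefore have least harmonic majorants
$\wh u_y$.

\begin{Lem}\label{lemmax}
If $v$ is a subharmonic function on $X$ such that $v\leq\wh u_y$ for all
$y\in D$, then $v\leq 0$.
\end{Lem}

The argument is the classical one showing that a finite sum of potentials
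is a potential.

\begin{proof}
Let $\eps>0$. Since $Y$ is proper, there is a finite set $F\subset D$ such
that the balls of radius $\eps$ centered on $F$ cover $h(X)$. For each
$x\in X$, some $y\in F$ satisfies $u_y(x)\leq\eps$, and hence
$v(x)\leq\eps+\wh u_y(x)-u_y(x)$. All the functions $\wh u_y-u_y$ being
non-negative, it follows that
$$
v\;\leq\;\eps+\sum_{y\in F}(\wh u_y-u_y)\quad\mbox{on $X$.}
$$
Applying $P_n$, we obtain
$$
v\;\leq\;P_nv\;\leq\;\eps+\sum_{y\in F}(\wh u_y-P_nu_y)
\quad\mbox{on $\Om_n$.}
$$
This finite sum goes to $0$ pointwise as $n\to\infty$. Thus $v\leq\eps$
for every $\eps>0$.
\end{proof}

\subsection{Existence of the boundary map}

\begin{proof}[Proof of Proposition \ref{proboundary}]
We will find $\ph\in L^\infty(\bX,Y)$ such that
\begin{equation}\label{eqnmajorant}
\wh u_y=P\ph_y\quad\mbox{for all $y\in D$.}
\end{equation}
Since $u_y\leq\wh u_y$, this map $\ph$ will dominate $h$.

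By Fact \ref{facfatou}, we can write $\wh u_y=P\psi_y$ for $y\in D$, where
$\psi_y\geq 0$ is a bounded measurable function which is almost everywhere
the non-tangential limit of $\wh u_y$. Set $\psi:=\inf_{y\in D}\psi_y$. The
harmonic function $P\psi$ lies below every $\wh u_y$ with $y\in D$, so
Lemma \ref{lemmax} gives $P\psi\leq 0$. As $\psi\geq0$, this means that, for
almost every $\xi$,
\begin{equation}\label{eqninf}
\inf_{y\in D}\psi_y(\xi)=0.
\end{equation}

For $y,z\in D$, the triangle inequality gives
$$
d(y,z)\leq\wh u_y+\wh u_z
\qquad\mbox{and}\qquad
u_y\leq d(y,z)+\wh u_z .
$$
In the second inequality the right-hand side is harmonic, so we may replace
$u_y$ by $\wh u_y$. Hence $|\wh u_y-d(y,z)|\leq\wh u_z$. Taking
non-tangential limits, we get for almost every $\xi$
\begin{equation}\label{eqntriangle}
|\psi_y(\xi)-d(y,z)|\leq\psi_z(\xi)\quad\mbox{for all $y,z\in D$.}
\end{equation}

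Let $\xi$ satisfy \eqref{eqninf} and \eqref{eqntriangle}, and choose
$z_j\in D$ with $\psi_{z_j}(\xi)\to 0$. By \eqref{eqntriangle}, one has
$d(z_i,z_j)\leq\psi_{z_i}(\xi)+\psi_{z_j}(\xi)$, so the sequence $(z_j)$
converges to a point $\ph(\xi)\in Y$. Taking $z=z_j$ in \eqref{eqntriangle}
and letting $j\to\infty$ yields
$$
d(\ph(\xi),y)=\psi_y(\xi)\quad\mbox{for all $y\in D$.}
$$
Extend $\ph$ by a constant on the remaining null set. These identities show
that $\ph$ is bounded. They show that it is measurable, because the balls
centered on $D$ generate the Borel sets of $Y$. Finally, they give
\eqref{eqnmajorant}.
\end{proof}

\subsection{Injectivity}

\begin{proof}[Proof of Proposition \ref{proinjective}]
Let $h$ and $h'$ be harmonic maps dominated by $\ph$. They are bounded. By
Proposition \ref{prolimit}, $\ph$ coincides with the boundary map that we
have just constructed from $h$, so \eqref{eqnmajorant} holds for
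$u_y=d(h,y)$. The function $v:=\frac12\,d(h,h')$ is subharmonic by Fact
\ref{facsub}, and for all $y\in D$,
$$
v\;\leq\;\tfrac12\,d(h,y)+\tfrac12\,d(h',y)\;\leq\;P\ph_y\;=\;\wh u_y .
$$
Lemma \ref{lemmax} gives $v\leq 0$, that is, $h=h'$.
\end{proof}

\section{The Poisson transform}\label{secpoisson}

\begin{quotation}
It remains to produce a harmonic map from a measurable boundary map.
\end{quotation}

We fix $\ph\in L^\infty(\bX,Y)$, and a closed ball $B=B(y_0,R)\subset Y$
that contains its values.

\subsection{The barycenter extension}

\begin{Lem}\label{lembar}
There is a map $b:X\to Y$ which is dominated by $\ph$ and is Lipschitz on
every compact subset of $X$.
\end{Lem}

We take for $b(x)$ the barycenter of $\ph_*\si_x$. The properties of
barycenters that we need are well known, see \cite[Section 2.5]{KS} and
\cite{St03}. We include their short proofs.

\begin{proof}
{\bf First step.} {\it We define $b$.}

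For $y\in Y$, consider the harmonic function
$$
Q_y(x):=\int_{\bX}d(\ph(\xi),y)^2\dd\si_x(\xi).
$$
For fixed $x$, the function $y\mapsto Q_y(x)$ is continuous and its
sublevel sets are bounded, hence compact. Let $b(x)$ be a point where it is
minimal. Let $y\in Y$, let $r:=d(b(x),y)$, and let $(c_t)$ be the geodesic
from $b(x)$ to $y$. Integrating \eqref{eqncat} with $z=\ph(\xi)$ gives
$$
0\;\leq\;Q_{c_t}(x)-Q_{b(x)}(x)
\;\leq\;t\,\big(Q_y(x)-Q_{b(x)}(x)\big)-t(1-t)\,r^2 .
$$
We divide by $t$ and let $t\to 0$, which yields the variance inequality
\begin{equation}\label{eqnvariance}
d(b(x),y)^2\;\leq\;Q_y(x)-Q_{b(x)}(x).
\end{equation}

{\bf Second step.} {\it The map $b$ is dominated by $\ph$.}

With the same notation, every $z\in Y$ satisfies
$d(z,b(x))\geq|d(z,y)-r|$, and hence
$$
d(z,y)^2-d(z,b(x))^2\;\leq\;2r\,d(z,y)-r^2 .
$$
Integrating with $z=\ph(\xi)$ and using \eqref{eqnvariance}, we get
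$r^2\leq 2r\,P\ph_y(x)-r^2$. Therefore $r\leq P\ph_y(x)$, as required. In
particular, $b$ takes its values in $B$.

{\bf Third step.} {\it The map $b$ is Lipschitz on every compact set $K$.}

Fix $x,x'\in K$, and set $s:=d(b(x),b(x'))$. For $z\in B$, one has
$$
|d(z,b(x'))^2-d(z,b(x))^2|\leq 4Rs .
$$
Thus the harmonic function $w:=Q_{b(x')}-Q_{b(x)}$ satisfies $|w|\leq 4Rs$
on $X$. By \eqref{eqnvariance}, one has $s^2\leq w(x)$ and
$s^2\leq-w(x')$. Fact \ref{faclip}, applied to the real function $w$ with
$C=C(K,X)$, now gives
$$
2s^2\;\leq\;w(x)-w(x')\;\leq\;4CRs\,d(x,x').
$$
Hence $s\leq 2CR\,d(x,x')$.
\end{proof}

\subsection{Surjectivity}

We solve the Dirichlet problem on $\Om_n$ with boundary data $b$, and let
$n$ go to infinity. The passage to the limit is the usual one, see for
instance \cite{SW} or \cite[Section 2.3]{RS}. What matters is that the
Poisson inequality holds at every stage.

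\begin{proof}[Proof of Proposition \ref{prosurjective}]
By Fact \ref{facdirichlet} and Lemma \ref{lembar}, there is a continuous
map $h_n:\ol\Om_n\to Y$ which is harmonic on $\Om_n$ and equal to $b$ on
$\partial\Om_n$. For $y\in Y$, the function $d(h_n,y)-P\ph_y$ is
subharmonic on $\Om_n$ by Fact \ref{facsub}. It is non-positive on
$\partial\Om_n$, because $\ph$ dominates $b$. By the maximum principle,
\begin{equation}\label{eqnhn}
d(h_n,y)\leq P\ph_y\quad\mbox{on $\ol\Om_n$, for all $y\in Y$.}
\end{equation}

Taking $y=y_0$, we see that all the maps $h_n$ take their values in the
compact ball $B$. By Fact \ref{faclip} with $K=\ol\Om_m$ and
$U=\Om_{m+1}$, the maps $h_n$ with $n>m$ are uniformly Lipschitz on
$\ol\Om_m$. By Ascoli's theorem, a subsequence of $(h_n)$ converges
uniformly on compact sets to a map $h:X\to B$. This map is Lipschitz on
each $\ol\Om_m$, and is dominated by $\ph$ in view of \eqref{eqnhn}.

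Let us check that $h$ is harmonic. Fix $m$, and let $h':\ol\Om_m\to Y$ be
the map given by Fact \ref{facdirichlet} with $f=h$. By Fact \ref{facsub}
and the maximum principle, for $n>m$,
$$
\max_{\ol\Om_m}\,d(h_n,h')\;\leq\;\max_{\partial\Om_m}\,d(h_n,h).
$$
The right-hand side goes to $0$ along our subsequence, so $h=h'$ on
$\Om_m$. Thus $h$ is harmonic on every $\Om_m$. As each compact subset of
$X$ lies in some $\Om_m$, the map $h$ is harmonic on $X$.
\end{proof}

This completes the proof of Theorem \ref{thmmain}.

\subsection{Other source spaces}

Apart from the non-compactness of $X$, the {\bf GGG} assumption was used
only through Fact \ref{facfatou}. The proof therefore applies without
change to any non-compact Riemannian manifold, complete or not, equipped
with a boundary, equivalent probability measures $\si_x$, and a notion of
non-tangential convergence for which the two conclusions of Fact
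\ref{facfatou} hold. This is the case for the Euclidean ball and, by
\cite{HW} and \cite{An78}, for bounded Lipschitz domains. The variant of
Theorem \ref{thmmain} given in \cite[Section 5.5]{BH} is thus obtained at
the same time.

\end{document}
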